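\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Com}[Th]{Comparison with earlier proofs}
\newcommand{\Cb}{\mathcal C}
\newcommand{\Lb}{\mathcal L}
\newcommand{\Rb}{\mathcal R}
\newcommand{\Rm}{\mathbb R}
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\arccot}{arccot}

\title{The Calabi metric, computed modulo constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Calamai's description
of the Calabi metric on the space of K\"ahler metrics. When functions are
compared modulo constants, the curvature can be read off from one
expansion and the Jacobi equation loses its curvature term. Uniqueness and
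minimality of geodesics follow together from a Pythagorean identity for
the energy. The proof uses no result on spheres or submanifolds, no Gauss
lemma and no variation formula.
\end{abstract}

\section{Introduction and main results}

Let $(M,\omega)$ be a closed connected K\"ahler manifold of complex
dimension $n\geq1$, and put
\[
d\mu=\frac{\omega^n}{n!},\qquad V=\int_M d\mu,\qquad R=2\sqrt V .
\]
By Yau's theorem \cite{Yau}, the map $\eta\mapsto\log(\eta^n/\omega^n)$ is
a bijection from the K\"ahler forms in the class of $\omega$ onto
\[
\Cb=\Big\{u\in C^\infty(M,\Rm)\ \Big|\ \int_M e^u\,d\mu=V\Big\}.
\]
As in \cite{Ca}, all statements are made on $\Cb$, so Yau's theorem plays
no further role. The metric proposed by E.~Calabi \cite{Cal} is
\[
\ip vw_u=\int_M vw\,e^u\,d\mu .
\]
Its geometry was described by S.~Calamai in five statements
\cite[Theorems 1.1--1.5]{Ca}. We reprove all five, and list them here with
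the same numbers. For the first, see Theorems \ref{lc} and \ref{curv}.

\begin{Th}\label{one}
The Calabi metric has a Levi-Civita covariant derivative. Its sectional
curvature is the constant $1/(4V)=1/R^2$, and its curvature tensor is
parallel.
\end{Th}

Calamai obtains this by a long direct computation. For the Fisher metric on
probability measures, which is the case $V=1$, the curvature had been found
by T.~Friedrich \cite{Fr}. The shortest earlier route we know uses the
square root map, which goes back to Bhattacharyya \cite{Bh}: one embeds
$\Cb$ in a sphere of $L^2(M)$ and transfers the geometry of the sphere. See
\cite{CR,KLMP}, and L.~Zhang \cite{Zh} for a recent account within smooth
functions. Our proof is the direct computation with every constant function
discarded as soon as it appears. One displayed formula remains, and there
is no embedding or ambient connection to set up.

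The next two statements are Lemma \ref{ode} and Theorems \ref{cauchy},
\ref{dirichlet} and \ref{jacobi}.

\begin{Th}
A smooth curve $u$ in $\Cb$ is a geodesic if and only if
$(e^{u/2})''+\kappa^2e^{u/2}=0$ for a constant $\kappa\geq0$. Its speed is
then $R\kappa$.
\end{Th}

\begin{Th}
For all initial data $(u_0,v)$ there is a unique geodesic, and it is real
analytic. If $v\neq0$ it is
\[
u(t)=u_0+2\log\Big(\cos\kappa t+\frac v{2\kappa}\sin\kappa t\Big),
\qquad \kappa=\frac{|v|_{u_0}}R .
\]
The exponential map at any point is a bijection from its domain onto $\Cb$,
and there are no conjugate points.
\end{Th}

Conjugate points are usually excluded by solving the Jacobi equation and
checking that geodesics end before its solutions vanish again. We do
neither. The Jacobi equation says that $J''+u'J'$ is constant on $M$, and
one integration by parts concludes. The fourth statement collects Theorems
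\ref{dirichlet}, \ref{distance} and \ref{diameter}.

\begin{Th}
Any two points $u_0\neq u_1$ of $\Cb$ are joined by a unique geodesic
$u:[0,1]\to\Cb$. It is real analytic and given by
\[
e^{u(t)/2}=\frac{\sin((1-t)\theta)\,e^{u_0/2}+\sin(t\theta)\,e^{u_1/2}}
{\sin\theta},\qquad
\theta=\arccos\Big(\frac1V\int_M e^{(u_0+u_1)/2}d\mu\Big).
\]
Geodesics minimize length, and $d(u_0,u_1)=R\theta$ is a distance on $\Cb$.
It is real analytic off the diagonal, and $d^2$ is real analytic
everywhere. The diameter of $\Cb$ is $\pi R/2$.
\end{Th}

The diagonal must be excluded in \cite{Ca} as well, since
$d(u(0),u(t))=|t|$ along a unit speed geodesic. Our main tool here is the
following identity for the energy $E$ of a geodesic $u$ and of any path $w$
with the same endpoints:
\begin{equation}\label{pyth}
E(w)=E(u)+\int_0^1\!\!\int_M (w'-u')^2\,e^w\,d\mu\,dt .
\end{equation}
It is proved by differentiating $\int_M u'e^w d\mu$ once. It replaces the
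first variation argument of \cite{Ca}, the Gauss lemma and totally normal
neighbourhoods of M.~Itoh and H.~Satoh \cite{IS}, and the appeal to
spherical geometry in \cite{Zh}. For the last statement, see Theorems
\ref{sphere} and \ref{diameter}.

\begin{Th}
The map $u\mapsto2e^{u/2}$ is an isometry of $\Cb$ onto the positive part
of the sphere of radius $R$ in $C^\infty(M,\Rm)$ with the $L^2$ metric.
Every point of $\Cb$ has distance zero from the boundary.
\end{Th}

None of the five statements is new, and the simplification is not of the
same size in each. In Theorem \ref{one} it lies only in the apparatus
removed: the underlying cancellation is that of the Gauss equation. The
explicit geodesics are found in the known way. The arguments that differ in
substance are those for uniqueness, minimality, conjugate points and the
distance to the boundary. A comparison at the end of each of Sections 3--7
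gives details and sources.

\section{The metric and the constants}

This section fixes the notation and records the two facts on which the
computations rest.

\begin{Def}
For $u\in\Cb$ and \emph{arbitrary} continuous functions $a,b$ on $M$, put
$\ip ab_u=\int_M ab\,e^u d\mu$ and $|a|_u^2=\ip aa_u$. We omit the index
when it is clear. The tangent space at $u$ is
\[
T_u\Cb=\{v\in C^\infty(M,\Rm)\mid \ip v1_u=0\}.
\]
A family of functions is smooth if it is jointly smooth in the parameters
and the point of $M$. A section along a smooth family $u$ in $\Cb$ is a
smooth family $v$ with $v\in T_u\Cb$. Primes and the subscripts $r,s,t$
denote derivatives in the parameters.
\end{Def}

\begin{Def}
We write $a\equiv b$ if $a-b$ is constant on $M$. The constant may depend
on the parameters.
\end{Def}

The first fact is that constants are orthogonal to $T_u\Cb$. In particular,
\begin{equation}\label{const}
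v,w\in T_u\Cb\ \text{ and }\ v\equiv w\quad\Longrightarrow\quad v=w .
\end{equation}
The second is the product rule. For functions $a,b$ along a curve $u$,
\begin{equation}\label{prod}
\frac d{dt}\ip ab=\ip{a'+\half u'a}{b}+\ip{a}{b'+\half u'b}.
\end{equation}

\begin{Rem}\label{family}
Differentiating $\int_Me^ud\mu=V$ shows that velocities of curves lie in
$T_u\Cb$. Conversely, for $v,w\in T_u\Cb$ the family
\[
\alpha=u+rv+sw-\log\Big(\frac1V\int_M e^{u+rv+sw}d\mu\Big)
\]
lies in $\Cb$, and $\alpha_r=v$, $\alpha_s=w$ at $r=s=0$.
\end{Rem}

\section{The covariant derivative}

For a weak metric the existence of the Levi-Civita derivative has to be
proved. We do so by checking a formula.

\begin{Def}
A Levi-Civita covariant derivative assigns to each section $v$ along a
smooth curve $u$ a section $D_tv$ along $u$. It is required to be additive,
to satisfy $D_t(fv)=f'v+fD_tv$ for real functions $f(t)$, to be metric,
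\[
\frac d{dt}\ip vw=\ip{D_tv}w+\ip v{D_tw},
\]
and to be torsion free: $D_su_t=D_tu_s$ for two-parameter families.
\end{Def}

\begin{Th}\label{lc}
The Calabi metric has the Levi-Civita covariant derivative
\begin{equation}\label{D}
D_tv=v'+\half u'v+\frac{\ip v{u'}}{2V}.
\end{equation}
\end{Th}

\begin{proof}
Since $\ip11=V$, formula \eqref{prod} with $a=v$, $b=1$ reads
$0=\ip{D_tv}1$. So $D_tv$ is a section. With $a=v$, $b=w$ it says that $D$
is metric, because the last term of \eqref{D} is constant on $M$.
Additivity, the Leibniz rule and the symmetry of $D_su_t$ in $s,t$ are
visible in \eqref{D}.
\end{proof}

\begin{Rem}
There is no other. Given sections $v,w$ along $u(t)$, form $\alpha(r,s,t)$
as in Remark \ref{family}. The axioms give Koszul's formula
\[
2\ip{D_t\alpha_r}{\alpha_s}=\partial_t\ip{\alpha_r}{\alpha_s}
+\partial_r\ip{\alpha_t}{\alpha_s}-\partial_s\ip{\alpha_t}{\alpha_r},
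\]
which at $r=s=0$ determines $\ip{D_tv}w$ for every $w$.
\end{Rem}

\begin{Com}
Formula \eqref{D} is Calamai's \cite{Ca}. Written for densities, it is
Friedrich's \cite{Fr}.
\end{Com}

\section{The sectional curvature is constant}

In this section we finish the proof of Theorem \ref{one}.

\begin{Def}
The curvature tensor is defined by $\Rb(u_s,u_t)v=D_sD_tv-D_tD_sv$, for a
section $v$ along a family $u(s,t)$. The plane with orthonormal basis $a,b$
has sectional curvature $\ip{\Rb(a,b)b}a$.
\end{Def}

\begin{Th}\label{curv}
For $a,b,v\in T_u\Cb$,
\begin{equation}\label{R}
\Rb(a,b)v=\frac1{4V}\big(\ip bv\,a-\ip av\,b\big).
\end{equation}
Hence the sectional curvature is $1/(4V)$, and $D\Rb=0$; that is, $\Cb$ is
locally symmetric.
\end{Th}

\begin{proof}
Modulo constants, $D_s$ acts as $\partial_s+\half u_s$. Applying this to
\eqref{D} gives
\begin{equation}\label{DD}
D_sD_tv\equiv\Big[v_{st}+\half(u_sv_t+u_tv_s)
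+\half\big(u_{st}+\half u_su_t\big)v\Big]+\frac{\ip v{u_t}}{4V}\,u_s .
\end{equation}
The bracket is symmetric in $s$ and $t$. So for $a=u_s$, $b=u_t$ the two
sides of \eqref{R} are congruent, and by \eqref{const} they are equal.
Every pair $a,b$ arises in this way by Remark \ref{family}. Finally,
\eqref{R} expresses $\Rb$ through the metric alone, and $D$ is metric, so
$D\Rb=0$.
\end{proof}

\begin{Com}
The expansion in \cite[Section 4]{Ca} carries along all the integral terms
and their derivatives. Fact \eqref{const} shows beforehand that those which
are constant on $M$ cancel. The proof in \cite{Zh} constructs the flat
connection on $C^\infty(M)$, projects it to the sphere, computes the
curvature there, and returns through the square root isometry. After
multiplication by $e^{u/2}$, formula \eqref{DD} corresponds to the third of
these steps, and the other three are not needed.
\end{Com}

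\section{The Cauchy problem}

Here the geodesic equation is reduced to a harmonic oscillator at each
point of $M$, and solved.

\begin{Def}
A geodesic is a smooth curve with $D_tu'=0$, that is,
\begin{equation}\label{geo}
u''+\half(u')^2=-\frac{|u'|_u^2}{2V}.
\end{equation}
Its speed $|u'|_u$ is constant, since $D$ is metric. We call a curve real
analytic if it is so as a map into $C^k(M)$ for every $k$.
\end{Def}

\begin{Lem}\label{ode}
A smooth curve $u$ in $\Cb$ is a geodesic if and only if
$(e^{u/2})''+\kappa^2e^{u/2}=0$ for a constant $\kappa\geq0$. In that case
$\kappa=|u'|_u/R$.
\end{Lem}

\begin{proof}
We have $(e^{u/2})''=\half e^{u/2}\big(u''+\half(u')^2\big)$. So
\eqref{geo} is the stated equation with $\kappa=|u'|_u/R$. Conversely, the
stated equation gives $D_tu'\equiv0$, and \eqref{const} applies.
\end{proof}

\begin{Th}\label{cauchy}
For $u_0\in\Cb$ and $v\in T_{u_0}\Cb$ there is a unique maximal geodesic
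with $u(0)=u_0$ and $u'(0)=v$, and it is real analytic. It is constant if
$v=0$. Otherwise, with $\kappa=|v|_{u_0}/R$, it is
\begin{equation}\label{h}
u(t)=u_0+2\log h(t),\qquad h(t)=\cos\kappa t+\frac v{2\kappa}\sin\kappa t,
\end{equation}
on the interval
\[
-\arccot\Big(\frac{\max v}{2\kappa}\Big)<\kappa t<
\arccot\Big(\frac{-\min v}{2\kappa}\Big),
\]
where $\arccot$ takes values in $(0,\pi)$.
\end{Th}

\begin{proof}
A geodesic of speed zero is constant. For $v\neq0$, Lemma \ref{ode} forces
$e^{u/2}=e^{u_0/2}h$, and the stated interval is the largest one around $0$
on which $h>0$ on all of $M$. Conversely, since $v\perp1$ and
$|v|_{u_0}^2=4V\kappa^2$, we have $|h(t)|_{u_0}^2=V$ for all $t$. So
\eqref{h} lies in $\Cb$, and it is a geodesic by Lemma \ref{ode}. It is
analytic because $\log$ is analytic on the positive functions of the Banach
algebra $C^k(M)$.
\end{proof}

\begin{Def}
The exponential map is $\exp_{u_0}(v)=u(1)$. Its domain is the set of those
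$v$ whose geodesic exists at time $1$.
\end{Def}

\begin{Com}
This integration is that of \cite{Ca}; see also \cite{Fr,CR}. We do not
study the exponential map separately, since its bijectivity is a
restatement of Theorem \ref{dirichlet}.
\end{Com}

\section{The Dirichlet problem}

In this section we prove \eqref{pyth} and deduce that geodesics with given
endpoints are unique and minimizing. One sequence of geodesics then gives
both the diameter and the distance to the boundary.

\begin{Def}
A path is a map $w:[0,1]\to\Cb$ which is continuous and piecewise $C^1$ as
a map into $C^0(M)$. Its length and energy are
\[
\Lb(w)=\int_0^1|w'|_w\,dt,\qquad E(w)=\int_0^1|w'|_w^2\,dt .
\]
We let $d(u_0,u_1)$ be the infimum of the lengths of paths from $u_0$ to
$u_1$. A function on $\Cb\times\Cb$ is real analytic if it is locally the
restriction of a real analytic function on $C^0(M)\times C^0(M)$.
\end{Def}

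\begin{Lem}\label{key}
If $u:[0,1]\to\Cb$ is a geodesic and $w$ is a path with the same endpoints,
then
\[
E(w)=E(u)+\int_0^1|w'-u'|_w^2\,dt .
\]
In particular $E(w)>E(u)$ unless $w=u$.
\end{Lem}

\begin{proof}
By \eqref{geo} and $\int_Me^wd\mu=V$,
\begin{align*}
2\frac d{dt}\int_Mu'e^w\,d\mu
&=\int_M(2u''+2u'w')\,e^w\,d\mu\\
&=-|u'|_u^2-|u'|_w^2+2\ip{u'}{w'}_w\\
&=|w'|_w^2-|u'|_u^2-|w'-u'|_w^2 .
\end{align*}
Integrate over $[0,1]$. At both ends $w=u$, so there
$\int_Mu'e^wd\mu=\ip{u'}1_u=0$.
\end{proof}

\begin{Th}\label{dirichlet}
For $u_0,u_1\in\Cb$ there is exactly one geodesic $u:[0,1]\to\Cb$ from
$u_0$ to $u_1$. Equivalently, $\exp_{u_0}$ is a bijection from its domain
onto $\Cb$. The speed of $u$ is $R\theta$, where $\theta\in[0,\pi/2)$ is
defined by
\begin{equation}\label{theta}
\cos\theta=\frac1V\int_Me^{(u_0+u_1)/2}\,d\mu .
\end{equation}
If $u_0\neq u_1$, then $\theta>0$ and
\[
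e^{u(t)/2}=\frac{\sin((1-t)\theta)\,e^{u_0/2}+\sin(t\theta)\,e^{u_1/2}}
{\sin\theta}.
\]
\end{Th}

\begin{proof}
By Lemma \ref{key}, each of two distinct such geodesics would have smaller
energy than the other. This proves uniqueness.

For existence we may assume $u_0\neq u_1$. Then $g=e^{(u_1-u_0)/2}$ is
positive and nonconstant, and $|g|_{u_0}^2=V$. The right side of
\eqref{theta} is $\ip g1_{u_0}/V$, which lies in $(0,1)$ by the
Cauchy--Schwarz inequality. The function $g-\cos\theta$ is tangent at $u_0$
and has squared norm $V\sin^2\theta$. Apply Theorem \ref{cauchy} to
$v=2\theta(g-\cos\theta)/\sin\theta$. Then $\kappa=\theta$ and
\[
h(t)=\frac{\sin((1-t)\theta)+g\sin(t\theta)}{\sin\theta},
\]
which is positive for $0\leq t\leq1$ and equals $g$ at $t=1$.
\end{proof}

\begin{Th}\label{distance}
Every geodesic segment minimizes length among paths with the same
endpoints, so $d(u_0,u_1)=R\theta$. The function $d$ is a distance. It is
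real analytic off the diagonal, and $d^2$ is real analytic on
$\Cb\times\Cb$.
\end{Th}

\begin{proof}
Let $u,w$ be as in Lemma \ref{key}, let $L=\Lb(w)$ and $\epsilon>0$. In the
new parameter $(L+\epsilon)^{-1}\int_0^t(|w'|_w+\epsilon)\in[0,1]$, the
path $w$ has speed at most $L+\epsilon$. Hence
$\Lb(u)^2=E(u)\leq(L+\epsilon)^2$, and so $\Lb(u)\leq L$.

An infimum of lengths is symmetric and satisfies the triangle inequality,
and $R\theta>0$ when $u_0\neq u_1$. So $d$ is a distance. The right side of
\eqref{theta} is a convergent power series on $C^0(M)\times C^0(M)$, and
$\arccos$ is analytic on $(0,1)$. The function $\arccos^2$ extends
analytically across $1$, as the local inverse of the entire function
$x\mapsto\cos\sqrt x=1-x/2+\cdots$.
\end{proof}

\begin{Def}
The boundary $\partial\Cb$ consists of the functions
$b:M\to\Rm\cup\{-\infty\}$ such that $e^{b/2}$ is smooth and has a zero,
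and $\int_Me^bd\mu=V$. We extend $d=R\theta$ to such functions by
\eqref{theta}.
\end{Def}

\begin{Th}\label{diameter}
There is a sequence $u_k\in\Cb$ such that $d(u_k,u)\to\pi R/2$ for every
$u\in\Cb$. The diameter of $\Cb$ is $\pi R/2$, and $d(u,\partial\Cb)=0$ for
every $u\in\Cb$.
\end{Th}

\begin{proof}
Choose smooth functions $\chi_k\geq0$ of integral $V$ whose supports have
measure at most $1/k$, and put $e^{u_k}=(1-\frac1k)\chi_k+\frac1k$. By the
Cauchy--Schwarz inequality,
\[
\int_Me^{u_k/2}d\mu\leq\int_M\Big(\sqrt{\chi_k}+\frac1{\sqrt k}\Big)d\mu
\leq\frac{\sqrt V+V}{\sqrt k}.
\]
Since $u$ is bounded, \eqref{theta} gives $d(u_k,u)\to\pi R/2$. All
distances are less than $\pi R/2$, so this is the diameter.

Now prolong the unit speed geodesic from $u_k$ to $u$ beyond $u$. By
Theorem \ref{cauchy}, applied at $u$, it ends after a further time
$\tau_k<\pi R/2$ at the point $b_k=u+2\log h(\tau_k)$ of $\partial\Cb$. We
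have $d(u,b_k)=\tau_k$, because $\ip{h(\tau_k)}1_u=V\cos(\tau_k/R)$. Every
segment of the prolonged geodesic is minimizing, hence shorter than
$\pi R/2$. Therefore $\tau_k\leq\pi R/2-d(u_k,u)\to0$.
\end{proof}

\begin{Com}
Minimality is proved in \cite{Ca} by differentiating the lengths of a
family of geodesics, following X.X.~Chen, and in \cite{IS} through the
Gauss lemma. In \cite{Zh} it is taken from the sphere. There it also has a
short classical proof, by differentiating the angle from a fixed point away
from its singularities. Lemma \ref{key} uses only equation \eqref{geo},
with no formula for geodesics or distances. It gives uniqueness and
minimality at once, and it computes the excess energy exactly.

We do not know an earlier statement of this identity, but its principle is
old. Completing the square against a solution of a Riccati or
Hamilton--Jacobi equation is the method of Legendre, Jacobi and
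Weierstrass. Its closest relative is the dual formula for the Hellinger
distance between measures of unconstrained mass, in terms of subsolutions
of $\zeta'+\zeta^2=0$; see \cite[Section 2]{LS} and \cite{LMS}. The
concentrating sequence in Theorem \ref{diameter} is essentially that of
\cite{Ca}, where the boundary requires a second construction.
\end{Com}

\section{Jacobi fields; the sphere}

We now exclude conjugate points. The embedding in a sphere comes last,
since nothing else depends on it.

\begin{Def}
A Jacobi field along a geodesic $u:[0,1]\to\Cb$ is a section $J$ with
$D_t^2J=\Rb(u',J)u'$. The endpoints of $u$ are conjugate if some nonzero
Jacobi field vanishes at $t=0$ and $t=1$.
\end{Def}

\begin{Th}\label{jacobi}
A section $J$ along a geodesic $u$ is a Jacobi field if and only if
$J''+u'J'\equiv0$. The space $\Cb$ has no conjugate points.
\end{Th}

\begin{proof}
Take both derivatives in \eqref{DD} with respect to $t$. By \eqref{geo} and
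\eqref{R},
\[
D_t^2J\equiv J''+u'J'+\frac{\ip J{u'}u'-|u'|^2J}{4V}
=J''+u'J'+\Rb(u',J)u' .
\]
With \eqref{const}, this proves the first claim. A Jacobi field is
orthogonal to the constants, so \eqref{prod} gives
\[
\frac d{dt}\ip J{J'}=|J'|^2+\ip J{J''+u'J'}=|J'|^2 .
\]
If $J(0)=J(1)=0$, then $\int_0^1|J'|^2dt=0$, and hence $J=0$.
\end{proof}

\begin{Th}\label{sphere}
The map $A(u)=2e^{u/2}$ is a bijection from $\Cb$ onto
\[
\Big\{f\in C^\infty(M,\Rm)\ \Big|\ f>0,\ \int_Mf^2d\mu=R^2\Big\},
\]
and it pulls the metric of $L^2(M,d\mu)$ back to the Calabi metric.
\end{Th}

\begin{proof}
The inverse is $f\mapsto2\log(f/2)$. The differential is
$dA_u(v)=e^{u/2}v$, so $\int_M dA_u(v)\,dA_u(w)\,d\mu=\ip vw_u$.
\end{proof}

\begin{Com}
Theorem \ref{sphere} is proved as in \cite{Ca}. The argument for conjugate
points in \cite{Ca}, like the one on the sphere, removes the component of
$J$ along $u'$, solves the remaining equation, and compares the spacing of
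its zeros with the lifetime of the geodesic. Theorem \ref{jacobi} needs
none of these steps. It is the infinitesimal form of Lemma \ref{key}, and
an instance of Jacobi's principle that a positive solution, here $e^{u/2}$,
rules out conjugate points. The reduced Jacobi equation in the arXiv
version of \cite{Ca} has an additional term $-2|u'|^2J$. That term comes
from a sign slip in substituting the curvature, and the conclusion there is
unaffected.
\end{Com}

\end{document}
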